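\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\oM}{\overline{M}}
\newcommand{\oN}{\overline{N}}

\title{Birational conjugacy of monomial actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Let $k$ be a field. A $k$-endomorphism $\sigma$ of $k(x_1,\ldots,x_n)$ is a
monomial map if $\sigma(x_j)=c_j\prod_i x_i^{a_{ij}}$, where $c_j\in k^\times$
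and the determinant of the integer matrix $[a_{ij}]$ is non-zero in $k$.
It is purely monomial if every $c_j$ is $1$.
We ask when two monomial maps are conjugate under the Cremona group.
For diagonal maps the answer is due to Blanc. For purely monomial maps of finite
order it is known up to stable conjugacy, by work of Swan, Voskresenskii,
Endo and Miyata.
In this paper, we treat maps of any order and in any dimension.
If no root of unity other than $1$ is an eigenvalue of either matrix, we prove
that birational conjugacy implies conjugacy by a monomial map, and we extend
this to arbitrary families of maps.
With no assumption on the eigenvalues, we classify all purely monomial maps
up to stable birational conjugacy.
As an application, we list all birational conjugacies between purely monomial
automorphisms of infinite order in dimension at most three.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
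\section{Introduction}

Let $k$ be a field, $L=k(x_1,\ldots,x_n)$ be a rational function field and
$\Cr_n(k)=\mathrm{Aut}_k(L)$ be the Cremona group.
We study conjugacy under $\Cr_n(k)$ for the following maps and actions.

\begin{definition}\label{def}
(1) A $k$-endomorphism $\sigma$ of $L$ is a {\it monomial map} if
\[
\sigma(x_j)=c_j\prod_{i=1}^n x_i^{a_{ij}}\qquad(1\le j\le n),
\]
where $c_j\in k^\times$ and $A=[a_{ij}]$ is an integer matrix with
$\det A\neq0$ in $k$. If all $c_j$ are $1$, then $\sigma$ is
{\it purely monomial} and is written $\sigma_A$.
The invertible monomial maps form the subgroup
$\Mon_n(k)\simeq(k^\times)^n\rtimes GL_n(\bZ)$ of $\Cr_n(k)$.\\
(2) A {\it monomial action} of a monoid $G$, for example of a group, is an
action of $G$ on $L$ by monomial maps. A single map is regarded as an action
of the free monoid on one generator.\\
(3) Two monomial actions of $G$ are {\it birationally conjugate}
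(resp.\ {\it monomially conjugate}) if some element of $\Cr_n(k)$
(resp.\ $\Mon_n(k)$) intertwines them.\\
(4) Two monomial actions of $G$, possibly in different dimensions, are
{\it stably conjugate} if they become birationally conjugate after variables
fixed by $G$ are adjoined to each side.
\end{definition}

Thus $\sigma_A$ and $\sigma_B$ are monomially conjugate exactly when $A$ and $B$
are conjugate under $GL_n(\bZ)$. In general,
\begin{center}
monomially conjugate $\Rightarrow$ birationally conjugate
$\Rightarrow$ stably conjugate.
\end{center}

\vspace*{3mm}
{\it Diagonal case.}

When the matrix is the identity, the first implication is reversible.

\begin{theorem}[{Blanc \cite[Proposition 6]{Bla06}}]\label{thBla}
Let $k$ be algebraically closed of characteristic zero.
Two diagonal automorphisms of $k^n$ which are conjugate in $\Cr_n(k)$ are
conjugate by an element of $GL_n(\bZ)$.
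\end{theorem}

Reichstein and Youssin \cite{RY02} obtained the birational classification of
faithful representations of diagonalizable groups. See also Serre \cite{Ser10}
for fusion in the diagonal torus.

\vspace*{3mm}
{\it Finite order case.}

Let $G$ be a finite group. Two $G$-lattices $X$ and $X'$ are {\it equivalent},
written $X\sim X'$, if there are exact sequences of $G$-lattices
\[
0\to X\to E\to P\to0,\qquad 0\to X'\to E\to P'\to0
\]
in which $P$ and $P'$ are permutation lattices. This is the same as equality of
flabby classes \cite{CTS77}. We write $\cC_m$ for the cyclic group of order $m$.

\begin{theorem}[{Swan, Voskresenskii, Endo, Miyata, see
\cite{Swa69,EM75,CTS77}, \cite[Chapter 9]{Lor05}}]\label{thfin}
The purely monomial actions given by two faithful lattices $X$, $X'$ of a finite
group are stably conjugate if and only if $X\sim X'$.
The equivalence classes of $\cC_m$-lattices form a group isomorphic to the
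direct sum of the ideal class groups of $\bZ[\zeta_e]$ for $e\mid m$.
\end{theorem}

\vspace*{3mm}
{\it Infinite order case.}

For $n=2$, conjugacy questions for monomial maps appear in the work of
Blanc and D\'eserti \cite{BD12} and of Cantat and Xie \cite{CX20}.
For arbitrary $n$, the preprint \cite[Corollary 2.1]{Pre23} asserts that
$\sigma_A$ and $\sigma_B$, with $A,B\in GL_n(\bZ)$, are birationally conjugate
only if $A$ and $B$ are conjugate in $GL_n(\bZ)$. In this generality the assertion
is false. In the variables $x_1+x_2$ and $x_1/x_2$, the exchange
$x_1\leftrightarrow x_2$ becomes the purely monomial map with matrix
$\mathrm{diag}(1,-1)$. The two matrices are not conjugate even modulo $2$.
Theorem \ref{thmain3} below contains counterexamples of infinite order.

Our aim is to find the correct statement. It depends on the following sublattice.

\begin{definition}\label{deffin}
Put $M=\bZ^n$ and $x^v=\prod x_i^{v_i}$ for $v\in M$. The {\it finite part} of a
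monomial action of $G$ is
\[
M_0=\{v\in M\mid \text{the $G$-orbit of $x^v$ is finite}\}.
\]
We put $L_0=k(x^v:v\in M_0)$ and
$U=\{cx^v\mid c\in k^\times,\ v\in M\}$.
The objects attached to a second action carry a prime.
\end{definition}

Our first result extends Theorem \ref{thBla} from the diagonal torus to
monomial actions over any field.

\begin{theorem}[Birational conjugacy]\label{thmain1}
Let $k$ be a field and let a monoid $G$ have two monomial actions on $L$.\\
{\rm (1)} If $g\in\Cr_n(k)$ carries the first action to the second, then
$g(L_0)=L_0'$ and $g(L_0^\times U)=L_0'^\times U'$.
In particular, if $M_0=0$, then $g\in\Mon_n(k)$.\\
{\rm (2)} Assume that $G$ acts trivially on the lattices $M_0$ and $M_0'$.
Then the two actions are birationally conjugate if and only if they are
monomially conjugate.\\
{\rm (3)} The assumption of {\rm (2)} holds in each of the following cases:

{\rm (i)} $G$ is generated by one element, and no root of unity other than $1$
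is an eigenvalue of either of its two matrices;

{\rm (ii)} all matrices of both actions are congruent to the identity modulo a
fixed integer $q\geq3$.
\end{theorem}

Next consider a single purely monomial map $\sigma_A$. Let $m$ be the order of
$A$ on $M_0$, so that $M_0$ is a faithful $\cC_m$-lattice.
Let a variable $t$ act on $M$ by $A$ and on $N=\Hom(M,\bZ)$ by the transpose of
$A$. Define
\[
\oN=\{f\in N\mid f(M_0)=0\},\qquad
N_e=\oN\cap(t^e-1)N\quad(e\mid m).
\]

\begin{theorem}[Stable conjugacy]\label{thmain2}
Let $k$ be a field. Two purely monomial maps $\sigma_A$ and $\sigma_B$ are
stably conjugate if and only if the following three conditions hold:\\
{\rm (i)} $m=m'$;\\
{\rm (ii)} $M_0\sim M_0'$ as $\cC_m$-lattices;\\
{\rm (iii)} some isomorphism $\oN\to\oN{}'$ of $\bZ[t]$-modules maps $N_e$ onto
$N_e'$ for every divisor $e$ of $m$.
\end{theorem}

By Theorem \ref{thfin}, condition (ii) is an equality of ideal classes.
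For maps of finite order, $\oN=0$ and condition (iii) is empty.

\begin{corollary}\label{cor1}
Let $\sigma_A$ and $\sigma_B$ be purely monomial maps in dimension $n$.\\
{\rm (1)} Assume that no root of unity other than $1$ is an eigenvalue of $A$.
Then $\sigma_A$ and $\sigma_B$ are birationally conjugate if and only if $A$ and
$B$ are conjugate under $GL_n(\bZ)$. They are stably conjugate if and only if
$A\oplus I_1$ and $B\oplus I_1$ are conjugate under $GL_{n+1}(\bZ)$.\\
{\rm (2)} If some root of unity other than $1$ is an eigenvalue of $A$, then
$\sigma_{A\oplus I_m}$ is birationally conjugate to a purely monomial map whose
matrix has a different trace.
\end{corollary}

So the eigenvalue condition describes exactly the matrices $A$ such that, for
every $s\geq0$, the birational class of $\sigma_{A\oplus I_s}$ determines the
integral class of $A\oplus I_s$.

As an example, let $d\geq2$ be non-zero in $k$ and consider
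$x\mapsto x$, $y\mapsto x^ay^d$.
The maps with exponents $a$ and $b$ are birationally conjugate if and only if
$a\equiv\pm b\pmod{d-1}$. Since $N_1=\gcd(a,d-1)\oN$, they are stably conjugate
if and only if $\gcd(a,d-1)=\gcd(b,d-1)$. Thus the second implication above is not
reversible either.

For $a\geq1$ and $b\in\{0,1\}$, define automorphisms of $k(x,y,z)$ by
\begin{align*}
\lambda_{a,b}&: x\mapsto x,\ y\mapsto 1/y,\ z\mapsto x^ay^bz,&
\mu_a&: x\mapsto y,\ y\mapsto x,\ z\mapsto x^az,\\
\eta_{a,b}&: x\mapsto 1/x,\ y\mapsto y,\ z\mapsto x^ay^b/z,&
\theta_a&: x\mapsto y,\ y\mapsto x,\ z\mapsto x^a/z,\\
\xi_a&: x\mapsto 1/x,\ y\mapsto 1/y,\ z\mapsto x^a/z.
\end{align*}
As an application of Theorems \ref{thmain1} and \ref{thmain2}, we obtain:

\begin{theorem}[Dimension at most three]\label{thmain3}
Let $k$ be a field and $n\leq3$. Let $A,B\in GL_n(\bZ)$ be of infinite order and
not conjugate in $GL_n(\bZ)$. Then $\sigma_A$ and $\sigma_B$ are birationally
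conjugate if and only if $n=3$ and, up to monomial conjugacy, both lie in the
same one of the sets
\[
\{\lambda_{a,0},\ \lambda_{a,1}\},\qquad
\{\xi_a,\ \eta_{a,0},\ \theta_{2a}\}\qquad(a\geq1).
\]
\end{theorem}

We note two limits of these results.
First, the condition $\det A\neq0$ in $k$ is needed. In characteristic $p$, the
map $x_i\mapsto x_i^p$ commutes with $\Cr_n(\bF_p)$. Multiplying the matrices of
the two involutions above by $p$ therefore gives birationally conjugate maps with
eigenvalues $\pm p$ whose matrices are not integrally conjugate.
Second, we do not decide birational, as opposed to stable, conjugacy in general
when $G$ acts non-trivially on $M_0$. That problem includes the linearization of
monomial maps of finite order. A linearization of the map given by $\bZ[\zeta_m]$
would prove a case of Voskresenskii's conjecture that stably rational tori are
rational (see \cite[Remark 2.10]{FHY26} for this conjecture).

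Section \ref{senot} fixes the notation.
Section \ref{sepre} contains three tools: a reduction to the finite part, a
cancellation lemma, and a way of changing the lattice within a stable conjugacy
class. Theorems \ref{thmain1} and \ref{thmain2} are proved in Sections
\ref{seP1} and \ref{seP2}, Corollary \ref{cor1} in Section \ref{seP3}, and
Theorem \ref{thmain3} in Section \ref{seP4}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation}\label{senot}

A monomial map with matrix $A$ sends $x^v$ to a constant multiple of $x^{Av}$.
The Laurent polynomial ring $k[M]$ is factorial, with unit group $U$.
For a lattice $X$ we write $k(X)$ for the fraction field of $k[X]$, and $X^*$ for
$\Hom(X,\bZ)$ with the transposed action.

The finite part $M_0$ is a $G$-stable subgroup of $M$. It is saturated, because
an element of $L$ has only finitely many $d$-th roots. Put
\[
\oM=M/M_0,\qquad U_0=U\cap L_0,\qquad r=\mathrm{rank}\,M_0.
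\]
Then $U_0/k^\times=M_0$ and $\oM=U/U_0=L_0^\times U/L_0^\times$.
The field $L_0$ is generated by finitely many elements with finite orbits.
So $G$ acts on $L_0$ through a finite monoid of injective maps, that is, through a
finite group.

A {\it permutation} $\cC_m$-lattice is a direct sum of modules $\bZ[t]/(t^e-1)$
with $e\mid m$. An {\it invertible} lattice is a direct summand of a permutation
lattice. A $\cC_m$-lattice $X$ is {\it coflabby} if $H^1(H,X)=0$ for all subgroups
$H$ of $\cC_m$. Permutation lattices are coflabby, and their duals are
permutation lattices.

For a single purely monomial map, $\cF(M)$ denotes the $\bZ[t]$-module $\oN$
together with its submodules $N_e$ $(e\mid m)$.
Condition (iii) of Theorem \ref{thmain2} then reads $\cF(M)\simeq\cF(M')$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sepre}

\subsection{Reduction to the finite part}

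That invariant Laurent polynomials are supported on the finite part is a standard
fact of multiplicative invariant theory, see \cite[Chapter 3]{Lor05}.
We need a version for divisors and for non-invertible maps.

\begin{proposition}\label{propfin}
Let $G$ act monomially on $L$ and let $V\subset L^\times$ be a $G$-stable subset.
Assume that, up to units, only finitely many irreducible elements of $k[M]$ occur
in the factorizations of the elements of $V$. Then $V\subset L_0^\times U$.
\end{proposition}

\begin{proof}
Let $\sigma\in G$ have matrix $A$. It maps $k[M]$ isomorphically onto $k[AM]$.
The extension $k[AM]\subset k[M]$ is finite \'etale, since $\det A\neq0$ in $k$.
Hence $\sigma(\phi)$ is a squarefree non-unit for every irreducible $\phi$.
Moreover, $\sigma(\phi)$ and $\sigma(\psi)$ have no common factor when $\phi$ and
$\psi$ are non-associated irreducible elements, because a prime of height one
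contracts to a prime of height one.

Let $S$ be a finite set of representatives of the irreducible elements occurring
in $V$. If $\phi$ occurs in $h\in V$, then every irreducible factor of
$\sigma(\phi)$ occurs in $\sigma(h)$. So the sets of factors of the elements
$\sigma(\phi)$, $\phi\in S$, are $\#S$ disjoint non-empty subsets of $S$.
Each of them has one element, and $\sigma$ permutes $S$ up to units.

For $\phi=\sum c_vx^v$, let $R(\phi)\subset U$ be the finite set of all ratios of
two non-zero terms of $\phi$. It does not change when $\phi$ is multiplied by a
unit. Since $A$ is injective, $\sigma(R(\phi))=R(\sigma(\phi))$.
Hence $\bigcup_{\phi\in S}R(\phi)$ is a finite $G$-stable set, and it lies in
$U_0$. Therefore each $\phi\in S$ is the product of a unit and an element of
$k[M_0]$.
\end{proof}

\begin{corollary}\label{corfin}
$L_0$ is the set of all elements of $L$ with finite $G$-orbit.
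\end{corollary}

\begin{proof}
Let $h\neq0$ have a finite orbit. Proposition \ref{propfin} gives $h=h_0u$ with
$h_0\in L_0^\times$ and $u\in U$. Then $u=h/h_0$ has a finite orbit, so
$u\in U_0$. The converse was noted in Section \ref{senot}.
\end{proof}

\subsection{Cancellation of a trivial summand}

A {\it marked module} is an abelian group $V$, written additively, on which $G$
acts by endomorphisms, together with a copy of $k^\times$ in the fixed part of
$V$. Isomorphisms of marked modules are $G$-equivariant and are the identity on
$k^\times$. The group $U$ is a marked module, and an isomorphism $U\simeq U'$ is
the same thing as a monomial conjugacy.
In $V\oplus\bZ^s$, the action on $\bZ^s$ is trivial and the marking is that of
$V$. The next lemma is the usual stable range argument for $\bZ$.

\begin{lemma}\label{lemcan}
Let $V$, $V'$, $V_1$ be marked modules with $V\simeq V_1\oplus\bZ$.
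If $V\oplus\bZ^s\simeq V'\oplus\bZ^s$ for some $s\geq0$, then $V\simeq V'$.
\end{lemma}

\begin{proof}
By induction we may assume $s=1$.
Write $W=V_1\oplus\bZ^2=V'\oplus\bZ w$, and let $f:W\to\bZ$ be the projection with
kernel $V'$ and $f(w)=1$. After a change of basis of $\bZ^2$, the last coordinate
of $w$ is zero. Let $p:W\to\bZ$ be the last coordinate and $w_0$ be the last basis
vector. The form $f_1=f-f(w_0)p$ is $G$-invariant and vanishes on $k^\times$.
It satisfies $f_1(w_0)=0$ and $f_1(w)=1$.
So $T(y)=y+f_1(y)w_0$ is an automorphism of the marked module $W$, and
$p(T(w))=1$. Hence
\[
V'\simeq W/\bZ w\simeq W/\bZ T(w)\simeq\ker p\simeq V.\qedhere
\]
\end{proof}

\subsection{Elementary extensions of lattices}

We use the following three known results.

\begin{theorem}[{Hajja, Kang \cite[Theorem 1]{HK95}}]\label{thHK}
Let a finite group act on a rational function field $F(y_1,\ldots,y_s)$.
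Assume that it preserves $F$, acts faithfully on $F$, and preserves
$\bigoplus_i Fy_i$. Then $F(y_1,\ldots,y_s)=F(z_1,\ldots,z_s)$ for some invariant
elements $z_i$.
\end{theorem}

\begin{lemma}[{Swan \cite[Lemma 8]{Swa69}}]\label{lemSwa}
Let a finite group act on a field $F$ by $k$-automorphisms. Let $R_1$ and $R_2$ be
stable finitely generated $k$-subalgebras, each with fraction field $F$.
Then $R_1[1/h_1]=R_2[1/h_2]$ for some non-zero invariant elements $h_i\in R_i$.
\end{lemma}

\begin{theorem}[{Endo, Miyata \cite[Theorem 1.5]{EM75}}]\label{thEM}
Every coflabby lattice of a finite cyclic group is invertible.
\end{theorem}

Let $M$ be the $\bZ[t]$-lattice of a purely monomial map, and let
\begin{equation}\label{eqext}
0\to M_0\to E_0\to P\to0
\end{equation}
be an exact sequence of $\cC_m$-lattices with $P$ a permutation lattice.
We call the push-out $E=M\oplus_{M_0}E_0$ an {\it elementary extension} of $M$.
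Its finite part is $E_0$, on which $t$ again has order $m$, and $E/E_0=\oM$.
For example, $M\oplus P$ is an elementary extension of $M$.

\begin{lemma}\label{lemel}
Let $E$ be an elementary extension of $M$.\\
{\rm (1)} $k(E)=k(M)(z_1,\ldots,z_s)$, where $s=\mathrm{rank}\,P$ and the $z_i$
are fixed by $t$.\\
{\rm (2)} Restriction from $E$ to $M$ induces an isomorphism
$\cF(E)\simeq\cF(M)$.
\end{lemma}

\begin{proof}
(1) Lift a permutation basis of $P$ to $E_0$, and let $y_1,\ldots,y_s$ be the
corresponding monomials. Then $k(E_0)=L_0(y_1,\ldots,y_s)$ and
$k(E)=k(M)(y_1,\ldots,y_s)$. The group $\cC_m$ is faithful on $L_0$ and permutes
the $y_i$ up to factors in $L_0^\times$. Now apply Theorem \ref{thHK} to $k(E_0)$.

(2) We have $E^*=N\times_{M_0^*}E_0^*$, and the annihilator of $E_0$ is
$\oN\times0$. Clearly $(\oN\times0)\cap(t^e-1)E^*\subset N_e\times0$.
Conversely, let $f\in N$ satisfy $(t^e-1)f\in\oN$. Then $f|_{M_0}$ is fixed by
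$t^e$. Since $P^*$ is coflabby, $f|_{M_0}$ extends to a form $f_0\in E_0^*$ fixed
by $t^e$. The element $(f,f_0)$ of $E^*$ satisfies
$(t^e-1)(f,f_0)=((t^e-1)f,0)$.
\end{proof}

\begin{lemma}\label{leminv}
There is a sequence \eqref{eqext} in which $E_0$ is invertible.
\end{lemma}

\begin{proof}
The construction is standard. For $H\leq\cC_m$ we have
$\Ext^1_{\cC_m}(\bZ[\cC_m/H],M_0)=H^1(H,M_0)$, a finite group.
Let $P$ have one summand $\bZ[\cC_m/H]$ for each pair $(H,c)$ with
$c\in H^1(H,M_0)$, and take the extension \eqref{eqext} with components $c$.
Then every map $H^1(H,M_0)\to H^1(H,E_0)$ is zero. It is also surjective, since
$H^1(H,P)=0$. So $E_0$ is coflabby, and Theorem \ref{thEM} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thmain1}}\label{seP1}

{\it Proof of Theorem \ref{thmain1} (1).}

By Corollary \ref{corfin}, $g(L_0)=L_0'$. The group $g(U)$ is $G$-stable and is
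finitely generated modulo $k^\times$. So Proposition \ref{propfin} gives
$g(U)\subset L_0'^\times U'$. The same argument applies to $g^{-1}$, and hence
$g(L_0^\times U)=L_0'^\times U'$.
If $M_0=0$, then $L_0=L_0'=k$ and $g(U)=U'$, so $g\in\Mon_n(k)$.\qed\\

{\it Proof of Theorem \ref{thmain1} (2).}

Let $g$ be a birational conjugacy. By (1), the lattices $M_0$ and $M_0'$ have the
same rank $r$, and $g$ induces an equivariant isomorphism $\oM\to\oM{}'$.
We will construct an isomorphism $U\simeq U'$ of marked modules.\\

Step 1. Leading terms.

Choose a total ordering of the group $M_0$. Taking the term of lowest exponent of
a Laurent polynomial defines a homomorphism $\ell:L_0^\times\to U_0$ which is the
identity on $U_0$. The exponent of $\ell(h)$ is a valuation of $L_0$ with value
group $M_0$. By assumption, each element of $G$ multiplies each $x^v$, $v\in M_0$,
by a constant. Hence $\ell$ is $G$-equivariant.
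Extend it to $\ell:L_0^\times U\to U$ by $\ell(hu)=\ell(h)u$, and define $\ell'$
in the same way. Put
\[
\alpha=\ell'\circ g:U\to U',\qquad \beta=\ell\circ g^{-1}:U'\to U.
\]
These homomorphisms are equivariant and are the identity on $k^\times$.
We have $\alpha(U_0)\subset U_0'$ and $\beta(U_0')\subset U_0$, and the induced
maps between $\oM$ and $\oM{}'$ are inverse to each other.
Let $\alpha_0:M_0\to M_0'$ be the map induced by $\alpha$.\\

Step 2. The case where $\alpha_0$ is injective.

Let $h=\sum c_vx^v$ be a non-zero element of $k[M_0]$. The non-zero summands
$c_vg(x^v)$ of $g(h)$ have pairwise distinct values $\alpha_0(v)$ under the
valuation of $L_0'$. So the value of $g(h)$ lies in $\alpha_0(M_0)$.
Since $g(L_0)=L_0'$, the whole value group $M_0'$ equals $\alpha_0(M_0)$.
Thus $\alpha$ is bijective on each of $k^\times$, $M_0$ and $\oM$, and it is an
isomorphism.\\

Step 3. We show that $U\oplus\bZ^r\simeq U'\oplus\bZ^r$.

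From now on we write $U$ and $U'$ additively. The equivariant endomorphism
$\nu=1-\beta\alpha$ of $U$ vanishes on $k^\times$ and takes values in $U_0$.
Let $p:U_0\to M_0$ be the projection. Define equivariant maps
\[
\pi=p\nu:U\to M_0,\qquad j:M_0\to U_0,\quad j(p(u))=\nu(u)\ \ (u\in U_0).
\]
Then $\nu^2=j\pi$. Consider
\begin{align*}
\iota&:U\to U'\oplus M_0,& \iota(u)&=(\alpha(u),\pi(u)),\\
\rho&:U'\oplus M_0\to U,& \rho(u',v)&=(1+\nu)\beta(u')+j(v).
\end{align*}
Both maps are the identity on $k^\times$, and
$\rho\iota=(1+\nu)(1-\nu)+\nu^2=1$.
Hence $U'\oplus M_0=\iota(U)\oplus\ker\rho$.

If $\rho(u',v)=0$, then $\beta(u')\in U_0$, and so $u'\in U_0'$.
As $\ker\rho$ meets $k^\times$ trivially, it embeds equivariantly in
$M_0'\oplus M_0$. So it is a lattice with trivial action.
Comparing ranks modulo $k^\times$, we see that its rank is $r$.
This proves the claim, because $M_0\simeq\bZ^r$.\\

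Step 4. The case where $\alpha_0$ is not injective.

The kernel of $\alpha_0$ is saturated, so it contains a primitive vector $v$ of
$M_0$. Choose $f:M_0\to\bZ$ with $f(v)=1$. If $u\in U_0$ and $p(u)=v$, then
$\beta\alpha(u)\in k^\times$, and hence $\pi(u)=v$.
In particular $p(j(v))=v$, and taking $u=j(v)$ gives $\pi(j(v))=v$.
The element $j(v)$ is fixed by $G$, since $v$ is. Therefore
\[
U=\ker(f\pi)\oplus\bZ j(v),\qquad k^\times\subset\ker(f\pi).
\]
Step 3 and Lemma \ref{lemcan} now give $U\simeq U'$.\qed\\

{\it Proof of Theorem \ref{thmain1} (3).}

Every element of $G$ acts on $M_0$ with finite order. In case (i), all its
eigenvalues on $M_0$ are $1$. In case (ii), its matrix on the saturated sublattice
$M_0$ is congruent to the identity modulo $q$. In both cases it acts trivially,
in case (ii) by Minkowski's lemma. The same holds for $M_0'$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
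\section{Proof of Theorem \ref{thmain2}}\label{seP2}

An elementary extension does not change $m$ or the equivalence class of $M_0$.
By Lemma \ref{lemel}, it does not change $\cF(M)$ or the stable conjugacy class
either.\\

Step 1. The conditions are necessary.

After adding trivial summands, we may assume that $\sigma_A$ and $\sigma_B$ are
birationally conjugate. Identify the two function fields by a conjugacy.
By Theorem \ref{thmain1} (1), $L_0=L_0'$ and $L_0^\times U=L_0^\times U'$.
The order of $t$ on $L_0$ is both $m$ and $m'$, which gives (i).

By Lemma \ref{lemSwa}, there are invariant elements $h$, $h'$ with
\[
R:=k[M_0][1/h]=k[M_0'][1/h'].
\]
We may enlarge $R$ by inverting any non-zero invariant element, and so we can make
any finite subset of $L_0^\times$ consist of units of $R$.
Since $U$ and $U'$ are finitely generated modulo $k^\times$, we may assume that
$R^\times U=R^\times U'$. Put
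\[
E_0=R^\times/k^\times,\qquad E=R^\times U/k^\times .
\]
The quotient $E_0/M_0$ is the permutation lattice on the irreducible factors of
$h$, and $E_0/M_0'$ is the one on the irreducible factors of $h'$.
This gives (ii). Furthermore $E=M+E_0$ and $M\cap E_0=M_0$, and likewise for $M'$.
So $E$ is an elementary extension of both $M$ and $M'$.
Lemma \ref{lemel} (2) gives (iii).\\

Step 2. Reduction to a common invertible finite part.

Conversely, assume (i), (ii) and (iii). By (ii), we may replace $M$ and $M'$ by
elementary extensions with isomorphic finite parts. By Lemma \ref{leminv}, a
second elementary extension on each side makes both finite parts isomorphic to one
invertible lattice $C$. Choose $C_1$ such that $P=C\oplus C_1$ is a permutation
lattice. Identify $\oN$ with $\oN{}'$ by (iii). We have exact sequences of
$\bZ[t]$-modules
\[
0\to\oN\to N\to C^*\to0,\qquad 0\to\oN\to N'\to C^*\to0,
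\]
and $N_e=N_e'$ for all $e\mid m$.\\

Step 3. There is a $\bZ[t]$-linear map $\varphi:N\to N'$ which is the identity on
$\oN$.

The module $N\oplus C_1^*$ is an extension of
$P^*=\bigoplus_i\bZ[t]/(t^{e_i}-1)$ by $\oN$. Lift the generators of $P^*$ to
elements $f_i\in N\oplus C_1^*$, and put $w_i=(t^{e_i}-1)f_i\in\oN$.
Then $N\oplus C_1^*$ is the quotient of $\oN\oplus\bigoplus_i\bZ[t]f_i$ by the
relations $(t^{e_i}-1)f_i=w_i$. Projecting these relations to $N$ shows that
$w_i\in N_{e_i}=N_{e_i}'$. So there are $f_i'\in N'$ with $(t^{e_i}-1)f_i'=w_i$.
The identity of $\oN$ and the assignment $f_i\mapsto f_i'$ define a map
$N\oplus C_1^*\to N'$. Its restriction to $N$ is $\varphi$.
By symmetry, there is also a map $N'\to N$ which is the identity on $\oN$.\\

Step 4. Conclusion.

Let $W=N\oplus_{\oN}N'$ be the push-out. The inclusion $N'\to W$ has cokernel
$C^*$, and $(f,f')\mapsto\varphi(f)+f'$ is a retraction of it.
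Hence $W\simeq N'\oplus C^*$. In the same way $W\simeq N\oplus C^*$.
Adding $C_1^*$ and dualizing, we get
\[
M\oplus P\simeq M'\oplus P.
\]
These are elementary extensions of $M$ and $M'$. By Lemma \ref{lemel} (1),
$\sigma_A$ and $\sigma_B$ are stably conjugate.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Corollary \ref{cor1}}\label{seP3}

For a purely monomial map, $M_0$ contains every vector of $M$ fixed by a positive
power of $A$. So $m=1$ if and only if no root of unity other than $1$ is an
eigenvalue of $A$.

(1) If $\sigma_A$ and $\sigma_B$ are birationally conjugate, then $m'=m=1$ by
Theorem \ref{thmain2}. Theorem \ref{thmain1} (2) shows that they are monomially
conjugate, so $A$ and $B$ are conjugate under $GL_n(\bZ)$.
If they are stably conjugate, the same argument applied to $A\oplus I_s$ and
$B\oplus I_s$ gives $U\oplus\bZ^s\simeq U'\oplus\bZ^s$ for some $s\geq1$.
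Lemma \ref{lemcan}, with $V=U\oplus\bZ$, gives $U\oplus\bZ\simeq U'\oplus\bZ$.
The converse statements are clear.

(2) Here $m>1$. Let $P_m$ be the permutation matrix of an $m$-cycle.
By Lemma \ref{lemel} (1), $\sigma_{A\oplus P_m}$ is birationally conjugate to
$\sigma_{A\oplus I_m}$. The two traces differ by $m$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thmain3}}\label{seP4}

Assume that $\sigma_A$ and $\sigma_B$ are birationally conjugate.
By Theorem \ref{thmain1} (1), they have the same $r$ and the same $m$.
Since $A$ and $B$ are not conjugate in $GL_n(\bZ)$, Corollary \ref{cor1} gives
$m>1$. As $A$ has infinite order, $1\leq r\leq n-1\leq2$.\\

Case 1: $r=1$.\\

We show that $M\simeq M'$, so that this case does not occur. The argument is
valid for every $n$.

The variable $t$ acts on $M_0$ and $M_0'$ by $-1$. A vector fixed by $A$ lies in
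$M_0$, so $1$ is not an eigenvalue of $A$. Hence $\Hom_{\bZ[t]}(\oM,\bZ)=0$, where
$t$ acts trivially on $\bZ$. Use the conjugacy to identify $L_0$ with $L_0'$ and
$\oM$ with $\oM{}'$. Let
\[
c\in\Ext^1_{\bZ[t]}(\oM,M_0),\qquad c'\in\Ext^1_{\bZ[t]}(\oM,M_0')
\]
be the classes of $M$ and $M'$. By Theorem \ref{thmain1} (1), they have the same
image in $\Ext^1_{\bZ[t]}(\oM,L_0^\times/k^\times)$, namely the class of
$L_0^\times U/k^\times$.

The field $L_0$ is the function field of a projective line. Let $O$ (resp.\ $O'$)
consist of the zero and the pole of a generator of $M_0$ (resp.\ $M_0'$).
Each of these sets is an orbit of $t$. Taking orders at the points of $O$ gives an
equivariant map $L_0^\times/k^\times\to\bZ[O]$. Its restriction to $M_0$ is
injective with cokernel $\bZ$. Since $\Hom_{\bZ[t]}(\oM,\bZ)=0$, the map
\[
\Ext^1_{\bZ[t]}(\oM,M_0)\to\Ext^1_{\bZ[t]}(\oM,\bZ[O])
\]
is injective. If $O=O'$, then $M_0=M_0'$ inside $L_0^\times/k^\times$, and
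$c=c'$. If $O\neq O'$, then the two orbits are disjoint and $M_0'$ maps to zero in
$\bZ[O]$. So $c=0$, and $c'=0$ by symmetry. In both cases $M\simeq M'$.\\

Case 2: $r=2$ and $n=3$.\\

Choose monomial generators $x,y,z$ of $L$ such that $x,y$ correspond to a basis of
$M_0$. Then $\sigma_A(z)=x^ay^bz^\varepsilon$, where $\varepsilon=\pm1$ is the
action of $t$ on $\oM$. Put $u=(a,b)\in M_0$ and let $v_z\in M$ be the exponent of
$z$.

The number $\varepsilon$ is an eigenvalue of $A$ on $M_0$, since otherwise $A$
would have finite order. Hence $m=2$, and we may assume that $A$ acts on $M_0$ by
$-I_2$, by $\pm\,\mathrm{diag}(1,-1)$ or by the exchange of $x$ and $y$.
The isomorphism class of $M$ is given by the class of $u$ in
$M_0/(t-\varepsilon)M_0$, up to automorphisms of $M_0$ and up to sign. We have
\[
(t-1)v_z=u+(\varepsilon-1)v_z,\qquad (t^2-1)v_z=(t+\varepsilon)u,
\]
and $A$ has infinite order exactly when $(t+\varepsilon)u\neq0$.
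It follows that $\sigma_A$ is monomially conjugate to exactly one of the maps
$\lambda_{a,b}$, $\mu_a$, $\xi_a$, $\eta_{a,b}$, $\theta_a$ with $a\geq1$ and
$b\in\{0,1\}$. The same holds for $\sigma_B$.

Here $\oN$ has rank one and $N_e=d_e\oN$. The integer $d_e\geq0$ generates the
group of values $f((t^e-1)v_z)$, where $f\in N$ runs over the forms whose
restriction to $M_0$ is fixed by $t^e$. The two formulas above give:
\[
\begin{array}{c|cccccc}
&\lambda_{a,b}&\mu_a&\xi_a&\eta_{a,0}&\eta_{a,1}&\theta_a\\ \hline
\varepsilon&1&1&-1&-1&-1&-1\\
d_1&a&a&2&2&1&\gcd(a,2)\\
d_2&2a&a&2a&2a&2a&a
\end{array}
\]
By Theorem \ref{thmain2}, the triple $(\varepsilon,d_1,d_2)$ is a birational
invariant. Two different maps in the table have the same triple only when both lie
in one of the sets listed in Theorem \ref{thmain3}.

It remains to show that the maps in each set are birationally conjugate.
For $\lambda_{a,0}$, put $Z=z/(1+y)$. Then
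\[
\lambda_{a,0}: x\mapsto x,\ y\mapsto1/y,\ Z\mapsto x^ayZ,
\]
which is $\lambda_{a,1}$. For $\xi_a$, put $Y=(xy+1)/(x+y)$. Then
$k(x,y,z)=k(x,Y,z)$ and
\[
\xi_a: x\mapsto1/x,\ Y\mapsto Y,\ z\mapsto x^a/z,
\]
which is $\eta_{a,0}$. For $\theta_{2a}$, put $X=x/y$, $Y=x+y$ and $Z=z/x^a$.
Then $k(x,y,z)=k(X,Y,Z)$ and
\[
\theta_{2a}: X\mapsto1/X,\ Y\mapsto Y,\ Z\mapsto X^a/Z,
\]
which is again $\eta_{a,0}$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
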